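\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\done}{\ \rule{0.5em}{0.5em}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Kolmogorov superpositions and nomographic functions: four terms suffice for two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every continuous function on the square is a sum of four \textit{nomographic} functions, that is, functions $g(\varphi(x)+\psi(y))$ with $g$, $\varphi$ and $\psi$ continuous. This lowers the number five given by Kolmogorov's superposition theorem in 1957. Three of the terms have fixed, monotone and Lipschitz inner functions, and the fourth is an additive function $a(x)+b(y)$. We also show that two terms do not suffice, and we determine, for every number of variables, how many terms with fixed inner functions are needed alongside an additive function.
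\end{abstract}

\newpage

\section{Introduction}

The simplest way to combine two quantities is to rescale each of them, add the results, and rescale the sum. The functions $g(\varphi(x)+\psi(y))$ that arise in this way are called \textit{nomographic}. They are the functions behind alignment charts with parallel scales, and also those representing additively separable preferences (e.g., Debreu, 1960). With continuous ingredients they are rare, forming a nowhere dense set (Arnold, 1957; Buck, 1982). Nevertheless, in his work on Hilbert's thirteenth problem, Kolmogorov (1957) proved that every continuous function of two variables is a sum of five of them. This paper addresses the question of whether five are needed.

For $n$ variables, Kolmogorov's theorem uses $2n+1$ terms, and its inner functions are chosen once and for all. It has been refined in many directions (see Khavinson (1997) and Morris (2021) for surveys). A single outer function is enough (Lorentz, 1962), the inner functions can be generated from a single one (Sprecher, 1965), and they can be Lipschitz (Fridman, 1967). None of these refinements lowers the number of terms.

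There is a good reason for that. Doss (1963) showed that four terms with fixed monotone inner functions do not represent all continuous functions of two variables. Sternfeld (1985) showed that, for $n\ge2$, no $2n$ fixed continuous inner functions of any kind do so for $n$ variables.\footnote{Levin (1990) and Dzhenzher (2021) simplify parts of the argument.} These results are often summarized by saying that Kolmogorov's number is optimal.

Both results, however, fix the inner functions before the function to be represented. They give no lower bound for the number of nomographic summands of a given function, whose inner functions may be adapted to it. The latter number is the relevant one in the computation of a function over a wireless channel (e.g., Limmer et al., 2015), and in Kolmogorov--Arnold networks, where inner functions are trained (Liu et al., 2024). As far as we know, the best available bounds on its largest value for two variables are still those from 1957: at least two and at most five.

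We show that five terms are never needed: four always suffice. We also raise the lower bound to three. The saving comes from a term $a(x)+b(y)$, which is a single nomographic function but does the work of two of Kolmogorov's terms. We then determine exactly what such an additive term is worth in every dimension. It replaces two of Kolmogorov's terms for two variables, one for three variables, and none for four or more.

Our proof builds on three classical ingredients: Kolmogorov's staircase functions, the category argument of Hedberg (1971) and Kahane (1975), and the dual formulation in terms of measures (e.g., Sternfeld, 1978). Kolmogorov's counting argument breaks down with three terms. We replace it by an analysis of the hexagons that appear in the Thomsen condition for additive representations (e.g., Debreu, 1960; Krantz et al., 1971).

We proceed as follows. Section \ref{sec:prelim} fixes the terminology and states the known results that we use. Section \ref{sec:two} presents the results for two variables, and Section \ref{sec:more} those for more variables. Section \ref{sec:discussion} explains the mechanism behind them, and Section \ref{sec:final} lists what remains open. The proofs are collected in the Appendix.

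\section{Preliminaries}\label{sec:prelim}

Let $I=[0,1]$, and let $C(I^n)$ be the space of continuous real functions on $I^n$, with the supremum norm. A function $\xi$ on $I^n$ is \textit{additive} if $\xi(x_1,\dots,x_n)=\sum_p\varphi_p(x_p)$ for some continuous $\varphi_1,\dots,\varphi_n$. A function is \textit{nomographic} if it equals $g\circ\xi$, with $\xi$ additive and $g:\mathbb{R}\to\mathbb{R}$ continuous. Let $m(n)$ be the least number $m$ such that every $f\in C(I^n)$ is a sum of $m$ nomographic functions.

For a finite signed Borel measure $\nu$, we write $\|\nu\|$ for its total variation and $h_*\nu$ for its image under a function $h$. The next example shows the kind of obstruction to a representation that we shall have to rule out.

\begin{example}\label{ex}
Consider the six points
\[
z_1=(0,\tfrac12),\ z_2=(0,1),\ z_3=(\tfrac12,1),\ z_4=(\tfrac12,0),\ z_5=(1,0),\ z_6=(1,\tfrac12).
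\]
Consecutive points share, alternately, their first and their second coordinate, and $x+y$ takes the same value at $z_i$ and $z_{i+3}$. Thus $\sum_i(-1)^if(z_i)=0$ whenever $f(x,y)=a(x)+b(y)+g(x+y)$. In particular, $x^2y$ is not of this form.
\end{example}

\subsection{Basic families}

We shall use two properties of families of continuous functions on $I^n$. The first one, which is standard, says that $h_1,\dots,h_r$ can serve as inner functions for every $f$.

\vskip3mm\noindent\textbf{BASIC}: For each $f\in C(I^n)$, there are continuous $g_1,\dots,g_r$ such that $f=\sum_{j}g_j\circ h_j$.
\medskip

The second one, \textit{basic after augmentation}, says that $\xi_1,\dots,\xi_k$ can do so up to an additive function.

\vskip3mm\noindent\textbf{AUG}: The family formed by $\xi_1,\dots,\xi_k$ and the coordinates $x_1,\dots,x_n$ satisfies BASIC.
\medskip

We rely on the following three facts.

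\begin{itemize}
\item[(K)] There are $2n+1$ additive functions on $I^n$ satisfying BASIC (Kolmogorov, 1957).
\item[(S)] If $n\ge2$, no family of at most $2n$ continuous functions on $I^n$ satisfies BASIC (Sternfeld, 1985).
\item[(D)] A family $h_1,\dots,h_r$ satisfies BASIC if and only if there is $c>0$ such that $\max_j\|(h_j)_*\nu\|\ge c\|\nu\|$ for each signed measure $\nu$ on $I^n$. In that case, the $g_j$ can be chosen with norms at most a constant times $\|f\|$.
\end{itemize}

Fact (D) holds because a bounded operator between Banach spaces is onto if and only if its adjoint is bounded below (e.g., Sternfeld, 1978). Its last sentence is the open mapping theorem.

\section{Five terms and four terms}\label{sec:two}

We begin with two variables. Our main result says that three additive functions can satisfy AUG. In other words, two of Kolmogorov's five inner functions can be taken to be the coordinates themselves.

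\begin{theorem}\label{thm:main}
There are strictly monotone Lipschitz functions $\varphi_q,\psi_q:I\to\mathbb{R}$, for $q=1,2,3$, and a constant $M$, such that each $f\in C(I^2)$ can be written as
\begin{equation}\label{eq:main}
f(x,y)=a(x)+b(y)+\sum_{q=1}^3g_q\big(\varphi_q(x)+\psi_q(y)\big),
\end{equation}
where $a,b,g_1,g_2,g_3$ are continuous and have norm at most $M\|f\|$.
\end{theorem}

The sum $a(x)+b(y)$ in (\ref{eq:main}) is one nomographic function, whose outer function is the identity. This gives the first half of the next result.

\begin{theorem}\label{thm:four}
Every continuous function on $I^2$ is a sum of four nomographic functions. If $w:I\to[\frac14,\frac34]$ is continuous and nowhere differentiable, then
\begin{equation}\label{eq:two}
f(x,y)=(1+x)\max\{y-w(x),0\}
\end{equation}
is not a sum of two nomographic functions. Hence, $3\le m(2)\le4$.
\end{theorem}

Theorem \ref{thm:four} is consistent with the results of Doss and Sternfeld, because the inner functions $a$ and $b$ of the fourth term depend on $f$. In the language of Kolmogorov--Arnold networks, it says that one hidden layer with four nodes represents every continuous function of two inputs exactly.

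\section{More variables}\label{sec:more}

If $k$ additive functions on $I^n$ satisfy AUG, then $m(n)\le k+1$. Fact (S) only requires $k\ge n+1$, and Theorem \ref{thm:main} attains that bound for $n=2$. One might therefore hope to save almost half of Kolmogorov's terms for large $n$. The next result gives the exact answer.

\begin{theorem}\label{thm:all}
Let $n\ge2$. The following are equivalent:
\begin{enumerate}
\item Some family of $k$ additive functions on $I^n$ satisfies AUG.
\item Either $n=2$ and $k\ge3$, or $n=3$ and $k\ge6$, or $n\ge4$ and $k\ge2n+1$.
\end{enumerate}
\end{theorem}

Thus, the number three in Theorem \ref{thm:main} is optimal. Furthermore, $n=2$ is the only dimension in which an additive term, together with fixed inner functions, brings the total below $2n+1$.

\section{Discussion}\label{sec:discussion}

Kolmogorov's argument resembles a vote. Each inner function is approximated by a staircase, which is constant on the boxes of a grid and varies in the gaps between them. On a box, the corresponding term can be given the sign of $f$. In a gap, it may have the wrong sign. Each coordinate of a point lies in a gap of at most one grid. With five terms, the right sign therefore wins by at least three to two. With three terms, it may lose by one to two.

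The additive term restores the balance. Suppose that $x$ lies in a gap and $y$ does not. For a generic monotone staircase, the wrong vote is then cast only if $y$ lies in one short interval, which is determined by $x$. A function $a(x)$ can cancel half of that vote, at the price of half a vote elsewhere. Doing the same with $b(y)$, the worst case becomes a tie, and ties occur at finitely many points.

Most of the proof consists in breaking the tie. A measure obstructing (\ref{eq:main}) must concentrate on the tied points. We show that these are then arranged in hexagons, as in Example \ref{ex}, for each of the three inner functions. By comparing staircases at three scales, we find a point whose hexagons have nearly the same opposite vertex. This is impossible if the level curves of one inner function slope downwards and those of another slope upwards, which we arrange by taking $\psi_2$ decreasing and the other five functions increasing.

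\section{Concluding remarks}\label{sec:final}

We have shown that Kolmogorov's five terms can be reduced to four. We have not determined whether $m(2)$ equals three or four. Nor have we improved the bound $m(n)\le2n+1$ for $n\ge3$. Theorem \ref{thm:all} shows that an additive term cannot achieve such an improvement if the remaining inner functions are fixed, but it does not exclude other ways of adapting the inner functions to $f$.

Finally, the inner functions in Theorem \ref{thm:main} come from a category argument, and the constant $M$ that the proof yields is very large. An explicit construction with a moderate constant would be of interest.

\appendix
\section*{Appendix}

We first present some tools that apply to any number of variables. We then prove Theorem \ref{thm:main}, on which the other two theorems rely. Distances in $I^n$ refer to the maximum norm, and $\eps=6^{-17}$ throughout.

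\subsection*{Common tools}

Fix $n$, $k$, and a direction of monotonicity for each pair $(q,p)$ with $q\le k$ and $p\le n$. Let $\mathcal{M}$ be the set of \textit{arrays} $\Phi=(\varphi_{qp})$ of continuous functions on $I$ that are weakly monotone in those directions. It is complete in the supremum metric, and the strictly monotone arrays form a dense $G_\delta$ subset. Write $\xi_q=\sum_p\varphi_{qp}(x_p)$. The \textit{keys} of $\Phi$ are the $n+k$ functions $x_1,\dots,x_n,\xi_1,\dots,\xi_k$.

A \textit{signed set} is a union $K=K_+\cup K_-$ of two disjoint nonempty compact subsets of $I^n$. Its points have \textit{sign} $\sigma=\pm1$ on $K_\pm$, and $d>0$ denotes the distance between $K_+$ and $K_-$. A probability measure $\mu$ on $K$ is \textit{balanced} for $\Phi$ if $\|h_*(\sigma\mu)\|\le\eps$ for each key $h$. Equivalently,
\begin{equation}\label{eq:bal}
\Big|\int (u\circ h)\,\sigma\,d\mu\Big|\le\eps
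\end{equation}
for each key $h$ and each Borel function $u$ with $|u|\le1$. It is enough to check (\ref{eq:bal}) for continuous $u$. Consequently, if $\Phi_j\to\Phi$ and $\mu_j$ is balanced for $\Phi_j$, then a subsequence of $(\mu_j)$ converges weakly to a measure that is balanced for $\Phi$.

\begin{lemma}\label{lem:baire}
Suppose that, for each signed set $K$, the arrays with no balanced measure on $K$ are dense in $\mathcal{M}$. Then, for some strictly monotone array, $\xi_1,\dots,\xi_k$ satisfy AUG.
\end{lemma}

\begin{proof}
These dense sets are open, by the preceding remark. By Baire's theorem, there is a strictly monotone $\Phi$ with no balanced measure on any $K$ for which $K_+$ and $K_-$ are finite unions of closed boxes with rational vertices.

Suppose that $\|\nu\|=1$ and $\|h_*\nu\|<\eps/2$ for each key $h$ of $\Phi$. As $|\nu(I^n)|<\eps/2$, the positive and negative parts $\nu^\pm$ both have mass greater than $1/4$. They are mutually singular. By regularity, there is a signed set of the above kind with $\nu^+(I^n\setminus K_+)+\nu^-(I^n\setminus K_-)<\eps/4$. Let $\mu_0=\nu^+|_{K_+}+\nu^-|_{K_-}$. Then $\|\mu_0\|>3/4$ and $\|h_*(\sigma\mu_0)\|<3\eps/4$ for each key $h$. Thus $\mu_0/\|\mu_0\|$ is balanced, a contradiction. The result follows from (D).
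\end{proof}

From now on, $K$ is a fixed signed set. Given a key $h$, two points of $K$ are \textit{$h$-partners} if they have opposite signs and $h$ takes the same value at both. For a finite set $\Omega\subset K$, let $\Omega'$ be the set of points of $\Omega$ that have, for each key $h$, an $h$-partner in $\Omega$.\footnote{This is a signed version of a pruning operation familiar from the theory of basic families (e.g., Sternfeld, 1978; Khavinson, 1997).}

\begin{lemma}\label{lem:partners}
If $\mu$ is balanced, then $\mu(K\setminus\Omega')+\eps\le(n+k+1)\big(\mu(K\setminus\Omega)+\eps\big)$.
\end{lemma}

\begin{proof}
Let $L$ be the set of points of $\Omega$ with no $h$-partner in $\Omega$. Define $u(h(z))=\sigma(z)$ for $z\in L$, and $u=0$ outside $h(L)$. Then $u$ is well defined, and $(u\circ h)\sigma$ equals $1$ on $L$ and is nonnegative on $\Omega$. By (\ref{eq:bal}), $\mu(L)\le\mu(K\setminus\Omega)+\eps$. Now add over the keys.
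\end{proof}

The next lemma transfers information from nearby arrays to a given one.

\begin{lemma}\label{lem:round}
Let $E\subset K$ be a nonempty finite set such that $\mu(K\setminus E)\le8\eps$ for each $\mu$ balanced for $\Phi$. Let $O(\eta)$ be the set of points of $K$ at distance less than $\eta$ from $E$. For each sufficiently small $\eta>0$, the nearest-point map $\pi:O(2\eta)\to E$ is well defined and preserves signs, and $\Phi$ has an open neighbourhood $U$ such that the following hold for all $z,z'\in O(2\eta)$ and $\tilde\Phi\in U$.
\begin{itemize}
\item[(i)] If $z$ and $z'$ differ by less than $\eta$ in a coordinate, then $\pi z$ and $\pi z'$ agree in that coordinate.
\item[(ii)] If $\tilde\xi_q(z)=\tilde\xi_q(z')$, then $\xi_q(\pi z)=\xi_q(\pi z')$.
\item[(iii)] If $\mu$ is balanced for $\tilde\Phi$, then $\mu(K\setminus O(\eta))\le9\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
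The claims about $\pi$ hold because $E$ is finite and $d>0$. Each key of $\Phi$ is uniformly continuous and takes finitely many values on $E$. This gives (i) and (ii) for small $\eta$ and $U$. Fix such an $\eta$. If (iii) failed for every $U$, a weak limit would be balanced for $\Phi$ and would give mass at least $9\eps$ to the closed set $K\setminus O(\eta)$, which is disjoint from $E$.
\end{proof}

Finally, we introduce staircases. Let $\rho=1/N<d$, with $N$ an integer. For $q=1,\dots,k$, let
\[
G_q=\bigcup_{j=0}^{N-1}\Big(\frac{j(k+2)+q}{(k+2)N},\ \frac{j(k+2)+q+1}{(k+2)N}\Big).
\]
These sets are pairwise disjoint. The components of $I\setminus G_q$ are the \textit{$q$-cells}. They are closed intervals of length less than $\rho$. An array is a \textit{staircase of mesh $\rho$} if, for each $q$, the functions $\varphi_{qp}$ are constant on each $q$-cell and affine on each component of $G_q$, and their values $\varphi_{qp}(C)$, indexed by $p$ and by the $q$-cell $C$, are linearly independent over $\mathbb{Q}$. In that case, each level set of $\varphi_{qp}$ is either a $q$-cell or a single point of $G_q$. By uniform continuity, every array is a limit of staircases with meshes tending to zero.

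A \textit{$q$-box} is a product of $n$ $q$-cells. Thus, a point lies in a $q$-box if and only if none of its coordinates is in $G_q$. For a staircase, $\xi_q$ is constant on each $q$-box, and we call that value the \textit{address} of the box. Different $q$-boxes have different addresses. As $\rho<d$, a box meets at most one of $K_+$ and $K_-$. We give it the sign $-1$ if it meets $K_-$, and $+1$ otherwise. Let $u_q:\mathbb{R}\to\{-1,0,1\}$ assign to the address of each $q$-box the sign of that box, and vanish elsewhere.

\subsection*{Proof of Theorem \ref{thm:main}}

Let $n=2$ and $k=3$, and write $\xi_q=\varphi_q(x)+\psi_q(y)$. We require $\psi_2$ to be nonincreasing and the other five functions to be nondecreasing. We shall verify the hypothesis of Lemma \ref{lem:baire}. Steps 1--3 concern a single staircase of mesh $\rho<d$, and they are symmetric in $x$ and $y$.

\step{Step 1. Balanced measures concentrate on a finite set.}
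Call $x\in G_q$ an \textit{$x$-node} if there are $q$-cells $A,C,D$ such that
\begin{equation}\label{eq:node}
\varphi_q(x)+\psi_q(A)=\varphi_q(C)+\psi_q(D).
\end{equation}
Here $A\ne D$, because $x\notin C$. By linear independence, $x$ determines $A$, $C$ and $D$. We write $A(x)=A$ and $T(x)=C\times D$, and we let $s(x)$ be the sign of $T(x)$.

Similarly, $y\in G_q$ is a \textit{$y$-node} if $\varphi_q(B)+\psi_q(y)$ is the address of a $q$-box $C\times D$, for some $q$-cell $B$. Then $B\ne C$. We write $B(y)=B$ and $T^*(y)=C\times D$, and we let $t(y)$ be the sign of $T^*(y)$. There are finitely many nodes. Set $s=0$ outside the $x$-nodes and $t=0$ outside the $y$-nodes.

A point $z=(x,y)$ is \textit{$x$-pinned} if $x$ is an $x$-node and $y\in A(x)$. It is \textit{$y$-pinned} if $y$ is a $y$-node and $x\in B(y)$. The two coordinates of a pinned point never lie in the same $G_q$. If $x\in G_q$ and $y\notin G_q$, then $\xi_q(z)$ is the address of a $q$-box if and only if $z$ is $x$-pinned, and that box is then $T(x)$.

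Consider the function
\[
H(x,y)=\sum_{q=1}^3u_q(\xi_q(x,y))-\tfrac12s(x)-\tfrac12t(y).
\]
At a point $z=(x,y)\in K$ with sign $\sigma$, we have $\sigma H=c_1+c_2+c_3$, where
\[
c_q=\sigma\cdot\big(u_q(\xi_q(z))-\tfrac12s(x)\mathbf{1}_{G_q}(x)-\tfrac12t(y)\mathbf{1}_{G_q}(y)\big).
\]
Let $n_q$ be the number of coordinates of $z$ in $G_q$.
\begin{itemize}
\item If $n_q=0$, then $c_q=1$.
\item If $n_q=1$, say $x\in G_q$, then $c_q=\frac12\sigma s(x)$ if $z$ is $x$-pinned, and $c_q=-\frac12\sigma s(x)$ otherwise. So $c_q\ge-\frac12$.
\item If $n_q=2$, then $c_q\ge-2$, with equality only if $s(x)=t(y)=\sigma$ and $u_q(\xi_q(z))=-\sigma$.
\end{itemize}
In all cases, $c_q\ge1-\frac32n_q$. As $n_1+n_2+n_3\le2$, it follows that $\sigma H\ge0$ on $K$. Let $E=\{z\in K:H(z)=0\}$. On $K\setminus E$ we have $\sigma H\ge\frac12$. If $\mu$ is balanced, (\ref{eq:bal}) gives $\int\sigma H\,d\mu\le4\eps$, and therefore
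\begin{equation}\label{eq:E}
\mu(K\setminus E)\le8\eps.
\end{equation}

At a point of $E$, we have $n_1+n_2+n_3=2$ and $c_q=1-\frac32n_q$ for each $q$. This has the following consequences.
\begin{itemize}
\item[(E1)] If $(x,y)\in E$, then $x$ is an $x$-node and $y$ is a $y$-node. In particular, $E$ is finite.
\item[(E2)] The sign of $(x,y)\in E$ is $-s(x)$ if the point is $x$-pinned, and $s(x)$ otherwise. Hence, of two $x$-partners in $E$, exactly one is $x$-pinned. The same holds for $y$.
\item[(E3)] If $z\in E$ has both coordinates in $G_q$, then $\xi_q(z)$ is the address of a $q$-box.
\item[(E4)] If $z,z'\in E$ are $\xi_q$-partners and $\xi_q(z)$ is the address of a $q$-box $Q$, then one of them lies in $Q$ and the other has a coordinate in $G_q$. In particular, if $z=(x,y)$ is $x$-pinned and $x\in G_q$, then $z'\in T(x)$. Likewise, if $z$ is $y$-pinned and $y\in G_q$, then $z'\in T^*(y)$.
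\end{itemize}
To see (E4), note that a point of $E$ with a coordinate in $G_q$, at which $\xi_q$ equals the address of $Q$, has the sign opposite to that of $Q$. So the partner with the sign of $Q$ lies in a $q$-box, which must be $Q$. The other one cannot lie in $Q$, and hence lies in no $q$-box.

\step{Step 2. Partners generate hexagons.}
A \textit{$q$-hexagon} is a cyclic sequence $z_1,\dots,z_6$ of points of $K$, with alternating signs, such that
\begin{itemize}
\item each of the pairs $z_1z_2$, $z_3z_4$, $z_5z_6$ shares its first coordinate;
\item each of the pairs $z_2z_3$, $z_4z_5$, $z_6z_1$ shares its second coordinate;
\item $\xi_q(z_i)=\xi_q(z_{i+3})$ for each $i$.
\end{itemize}
Each vertex has an \textit{$x$-neighbour}, a \textit{$y$-neighbour} and an \textit{opposite} vertex. Any vertex can be labelled $z_1$, with its $x$-neighbour labelled $z_2$. In an \textit{approximate} $q$-hexagon, the shared coordinates are only required to differ by less than $\rho$.

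\smallskip
\textit{Claim. Let $\Omega_0\subset E$ and $\Omega_{j+1}=\Omega_j'$. For each $q$, every point of $\Omega_{j+5}$ is a vertex of an approximate $q$-hexagon contained in $\Omega_j$.}
\smallskip

All vertices will be obtained from the given point by passing to a partner at most five times in succession, so they can be taken in $\Omega_j$. We drop the index $q$ from $\varphi_q$ and $\psi_q$, and cells and addresses refer to $q$.

Suppose first that the point is $z=(x,y)$, that $x\in G_q$, and that $z$ is not $x$-pinned. Let $A,C,D$ be as in (\ref{eq:node}). Take any $x$-partner $v$ of $z$, any $\xi_q$-partner $w$ of $v$, and any $\xi_q$-partner $z'=(x',y')$ of $z$. By (E2) and (E4),
\[
v\in\{x\}\times A,\qquad w\in C\times D.
\]

Case 1. $y$ lies in a cell $D'$.

Here $\xi_q(z)=\varphi(C)+\psi(D)+\psi(D')-\psi(A)$, with $A\notin\{D,D'\}$. By linear independence, this is not an address. By (E3), $z'$ then has exactly one coordinate in $G_q$. That coordinate is a node, and $z'$ is not pinned in it. It cannot be $y'$, because the expansion of $\xi_q(z')$ would then have the coefficient $-1$ at $\varphi(B(y'))$. So it is $x'$. Comparing coefficients, $A(x')=A$, and either $T(x')=C\times D$ and $y'\in D'$, or $T(x')=C\times D'$ and $y'\in D$. The first alternative gives $x'=x$ and $|z-z'|<d$, which is impossible. Thus, the second one holds.

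Let $v'$ be an $x$-partner of $z'$, and $w'$ a $\xi_q$-partner of $v'$. By (E2) and (E4), $v'\in\{x'\}\times A$ and $w'\in C\times D'$. Hence $(v,z,w',w,z',v')$ is an approximate $q$-hexagon.

\smallskip
Case 2. $y\in G_q$.

Write $B(y)=B$ and $T^*(y)=C'\times D'$. By (E3),
\[
\xi_q(z)=\varphi(C)+\varphi(C')-\varphi(B)+\psi(D)+\psi(D')-\psi(A)
\]
is an address. As $B\ne C'$ and $A\ne D$, we get $B=C$ and $A=D'$, and the address is that of $C'\times D$. By (E4), $z'\in C'\times D$.

Let $v'$ be a $y$-partner of $z$, and $w'$ a $\xi_q$-partner of $v'$. By (E2) and (E4), $v'\in C\times\{y\}$ and $w'\in C'\times A$. Hence $(v,z,v',w,z',w')$ is an approximate $q$-hexagon.

\smallskip
Up to exchanging $x$ and $y$, two kinds of points remain. If the given point is $x$-pinned, with $x\in G_q$, we apply the above to an $x$-partner $z$ of it, and we use the given point as $v$. If the given point lies in a $q$-box, we take a $\xi_q$-partner of it, which has a coordinate in $G_q$ by (E4). If the partner has two such coordinates, we use it as $z$ in Case 2, and the given point as $z'$. If it has only one, say the first, then it is $x$-pinned. We then use it as $v$, and the given point as $w$. This proves the claim.

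\step{Step 3. Every hexagon in $E$ has a vertex that is both $x$-pinned and $y$-pinned.}
Consider a $q$-hexagon in $E$. By (E2), each of its six sides has exactly one end that is pinned in the coordinate shared along that side. Suppose that no vertex is pinned in both coordinates. Then each vertex is pinned in exactly one.

By (E4), some vertex has a coordinate in $G_q$. By symmetry and (E2), we may assume that $z_1$ is $x$-pinned and that its first coordinate $x$ is in $G_q$. Going around the hexagon, $z_1,z_3,z_5$ are then $x$-pinned and $z_2,z_4,z_6$ are $y$-pinned. Write $z_2=(x,y)$ and $z_3=(x',y)$. As $z_2$ is pinned, $y\notin G_q$. As $z_4\in T(x)$, we have $x'\notin G_q$. So $z_3$ lies in a $q$-box and, by (E4), $z_6$ has a coordinate in $G_q$. This is not its second coordinate, which it shares with the pinned point $z_1$. So it is the first one, which it shares with the $x$-pinned point $z_5$. By (E4), the vertex $z_2$ opposite to $z_5$ lies in a $q$-box. This contradicts $x\in G_q$.

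\step{Step 4. Three staircases.}
Suppose, by contradiction, that every array in a nonempty open set $U_0\subset\mathcal{M}$ has a balanced measure on $K$. Let $\Phi^0\in U_0$ be strictly monotone. The map $(\xi^0_1,\xi^0_2)$ is injective. Indeed, two distinct points with the same value of $\xi_1^0$ satisfy $(x-x')(y-y')<0$, whereas two distinct points with the same value of $\xi^0_2$ satisfy $(x-x')(y-y')>0$.

It follows that there is a staircase $\Phi^1\in U_0$, of mesh $\rho_1<d$, for which no points $e,w_1,w_2\in I^2$ satisfy
\begin{equation}\label{eq:star}
|e-w_1|\ge d,\quad |w_1-w_2|<\rho_1,\quad \xi^1_1(w_1)=\xi^1_1(e),\quad \xi^1_2(w_2)=\xi^1_2(e).
\end{equation}
Otherwise, letting $\Phi^1\to\Phi^0$ and $\rho_1\to0$, compactness would contradict injectivity.

For each staircase $\Phi^i\in U_0$ that we choose, let $E_i$ be the set from Step 1. It is nonempty by (\ref{eq:E}). Apply Lemma \ref{lem:round} to $\Phi^1$ and $E_1$, obtaining $\eta_1,O_1,\pi_1,U_1$. Choose a staircase $\Phi^2\in U_0\cap U_1$ of mesh less than $\min\{d,\eta_1\}$. Apply Lemma \ref{lem:round} to $\Phi^2$ and $E_2$, obtaining $\eta_2<\eta_1$ and $O_2,\pi_2,U_2$. Finally, choose a staircase $\Phi^3\in U_0\cap U_1\cap U_2$ of mesh less than $\min\{d,\eta_2\}$, and a measure $\mu$ balanced for it.

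Let $\Omega_0=E_3\cap O_2(\eta_2)\cap O_1(\eta_1)$ and $\Omega_{j+1}=\Omega_j'$, where partners refer to $\Phi^3$. By (\ref{eq:E}) and Lemma \ref{lem:round}(iii), $\mu(K\setminus\Omega_0)\le26\eps$. By Lemma \ref{lem:partners},
\[
\mu(K\setminus\Omega_{15})\le27\cdot6^{15}\eps<1.
\]
Let $F_j=\pi_2(\Omega_{5j})$. Then
\[
\emptyset\ne F_3\subset F_2\subset F_1\subset F_0\subset E_2\cap O_1(2\eta_1).
\]
These sets have the following properties, for each $q$.
\begin{itemize}
\item[(a)] For $j=0,1,2$, each point of $F_{j+1}$ is a vertex of a $q$-hexagon for $\Phi^2$ contained in $F_j$.
\item[(b)] The map $\pi_1$ sends each $q$-hexagon for $\Phi^2$ in $F_0$ to a $q$-hexagon for $\Phi^1$ in $E_1$.
\item[(c)] If $z,z'\in F_1$ are $y$-partners, then $\pi_1z$ and $\pi_1z'$ are $y$-neighbours in some $q$-hexagon for $\Phi^1$ in $E_1$. The same holds for $x$.
\end{itemize}
Property (a) follows from Step 2 for $\Phi^3$, together with parts (i) and (ii) of Lemma \ref{lem:round} for $\pi_2$. Property (b) follows from the same parts for $\pi_1$.

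As for (c), by (E2) for $\Phi^2$ we may assume that $z$ is $y$-pinned for $\Phi^2$ and $z'$ is not. By (a), $z'$ is a vertex of a $q$-hexagon in $F_0$. Its $y$-neighbour $z''$ in that hexagon is $y$-pinned for $\Phi^2$. So $z$ and $z''$ have the same second coordinate $y$, and their first coordinates lie in the cell $B(y)$ of $\Phi^2$, whose length is less than $\eta_1$. By Lemma \ref{lem:round}(i), $\pi_1z''=\pi_1z$. Now (c) follows from (b).

\step{Step 5. The contradiction.}
In this step, pins and the boxes $T$ and $T^*$ refer to $\Phi^1$. By (a), $F_2$ contains a hexagon for $\Phi^2$. By (b) and Step 3, it has a vertex $z_1\in F_2$ such that $e=\pi_1z_1=(x,y)$ is both $x$-pinned and $y$-pinned. Let $C$ be the first factor of $T(x)$, and let $D$ be the second factor of $T^*(y)$.

Fix any $q$. By (a), there is a $q$-hexagon $z_1,\dots,z_6$ for $\Phi^2$ in $F_1$. By (b), the points $e_i=\pi_1z_i$ form a $q$-hexagon for $\Phi^1$ in $E_1$, with $e_1=e$. We claim that
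\[
e_4\in C\times D.
\]
By (E2), $e_2$ is not $x$-pinned. Let $r$ be the index with $x\in G_r$. By (c), $e_2$ and $e_3$ are $y$-neighbours in some $r$-hexagon in $E_1$, which we label $(\tilde e_1,e_2,e_3,\tilde e_4,\tilde e_5,\tilde e_6)$. The point $\tilde e_1$ has first coordinate $x$, and it is $x$-pinned by (E2). By (E4), $\tilde e_4\in T(x)$. As $\tilde e_4$, $e_3$ and $e_4$ have the same first coordinate, that of $e_4$ lies in $C$. The same argument, with $x$ and $y$ exchanged and with $e_6,e_5$ in place of $e_2,e_3$, shows that the second coordinate of $e_4$ lies in $D$. This proves the claim.

The rectangle $C\times D$ does not depend on $q$, and its sides are shorter than $\rho_1$. Let $w_1$ and $w_2$ be the points $e_4$ obtained for $q=1$ and $q=2$. As $e$ and $w_1$ have opposite signs, the points $e,w_1,w_2$ satisfy (\ref{eq:star}). This is a contradiction.

\step{Step 6. Conclusion.}
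By Lemma \ref{lem:baire} and (D), the representation (\ref{eq:main}) and the bound on the norms hold for some strictly monotone array. To make the array Lipschitz, we reparametrize by arc length, as in Kahane (1975). Let $\alpha$ be the homeomorphism of $I$ proportional to $x+\sum_q|\varphi_q(x)-\varphi_q(0)|$, and define $\beta$ in the same way from the $\psi_q$. The functions $\varphi_q\circ\alpha^{-1}$ and $\psi_q\circ\beta^{-1}$ are strictly monotone and Lipschitz. Applying (\ref{eq:main}) to $f(\alpha(x),\beta(y))$ shows that they have the required property.\done

\subsection*{Proof of Theorem \ref{thm:four}}

The first statement follows from Theorem \ref{thm:main}. For the second, let $f$ be as in (\ref{eq:two}). All intervals and rectangles below are nondegenerate. The words \textit{above} and \textit{below} refer to the graph of $w$.

We first show that $f$ is not nomographic on any rectangle $X\times Y$ above the graph. Suppose that $f=g(\varphi(x)+\psi(y))$ there. As $f$ is strictly increasing in $y$, the function $\psi$ is injective on $Y$, and we may assume that it is increasing. Then $g$ is strictly increasing on each interval $\varphi(x)+\psi(Y)$, and hence on $\varphi(X)+\psi(Y)$. For $y_0\in Y$, the function $f(\cdot,y_0)$ is nowhere differentiable on $X$. So it is not monotone, and it takes the same value at two points $x\ne x'$. It follows that $\varphi(x)=\varphi(x')$, and that $f(x,\cdot)=f(x',\cdot)$ on $Y$. This is false, as the slopes are $1+x$ and $1+x'$.

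Suppose now that $f=g_1\circ\xi_1+g_2\circ\xi_2$, and write $(\xi_1,\xi_2)=\gamma(x)+\delta(y)$, where $\gamma$ and $\delta$ are continuous curves in $\mathbb{R}^2$. The curve $\gamma$ is injective, because $f(x,\cdot)$ determines $x$. Let $V(X)$ be the linear span of the chords $\gamma(x)-\gamma(x')$ with $x,x'\in X$, and define $W(Y)$ in the same way for $\delta$. Choose an interval $X_0$ minimizing $\dim V(X_0)$. Then choose an interval $Y_0\subset w(X_0)$ minimizing $\dim W(Y_0)$, and an interval $X_1\subset X_0$ that $w$ maps into a compact subset of the interior of $Y_0$. All subrectangles of $X_0\times Y_0$ have the same spaces $V$ and $W$.

Some of these subrectangles lie above the graph. If $V=0$, or $W=0$, or $V$ and $W$ were the same line, then $f$ would be nomographic on them. Hence, on every subrectangle $R$ of $X_0\times Y_0$, the curves $\gamma$ and $\delta$ have linearly independent chords.

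This implies that $(\xi_1,\xi_2)(R)$ has interior points, a fact due to Banakh et al. (2019), which can be seen as follows. Take the two arcs spanning those chords, and extend each of them to the real line by translating it by the integer multiples of its chord. The sum of the extended curves is a map $\mathbb{R}^2\to\mathbb{R}^2$ at bounded distance from a linear isomorphism. It is onto, by Brouwer's fixed point theorem. So countably many translates of the sum of the two arcs cover the plane, and Baire's theorem applies.

In particular, if $R$ lies below the graph, then $g_1(\tau_1)+g_2(\tau_2)=0$ for all $(\tau_1,\tau_2)$ in a square contained in $(\xi_1,\xi_2)(R)$. Thus, each $g_q$ is constant on some subinterval of $\xi_q(R)$.

Now, $\gamma$ is injective on $X_1$ and $w$ is not. Hence $\gamma(x)+\delta(w(x))$ is not constant on $X_1$, and we may assume that $\xi_1(x,w(x))$ is not. For small $\theta>0$, the ranges of $\xi_1(x,w(x)-\theta)$ and $\xi_1(x,w(x)+\theta)$ on $X_1$ therefore contain a common open interval $J$. From the first range, we get a rectangle $R\subset X_0\times Y_0$ below the graph with $\xi_1(R)\subset J$. So $g_1$ is constant on an open interval $J'\subset J$. From the second range, we get a rectangle above the graph on which $\xi_1$ takes its values in $J'$. On that rectangle, $f$ equals $g_2\circ\xi_2$ plus a constant, and is thus nomographic. This is a contradiction.\done

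\subsection*{Proof of Theorem \ref{thm:all}}

Adding functions to a family preserves AUG. It is therefore enough to consider, for each $n$, the threshold value of $k$ and the value just below it.

\step{Statement 2 implies statement 1.}
For $n=2$ this is Theorem \ref{thm:main}, and for $n\ge4$ it follows from (K). Let $n=3$ and $k=6$, and take all the $\varphi_{qp}$ nondecreasing. We again verify the hypothesis of Lemma \ref{lem:baire}.

For a staircase of mesh $\rho<d$, let $H=\sum_{q=1}^6u_q\circ\xi_q$. Each point lies in a $q$-box for at least three indices $q$, so $\sigma H$ is a nonnegative integer on $K$. Let $E$ be its zero set. By (\ref{eq:bal}), $\mu(K\setminus E)\le6\eps$ for each balanced $\mu$. The coordinates of a point $z\in E$ lie in three different sets $G_q$ and, for each of these $q$, the value $\xi_q(z)$ is the address of a $q$-box with sign $-\sigma(z)$.

Let $z\in E$ have the coordinate $x_p\in G_q$. Let $C_1\times C_2\times C_3$ be the $q$-box with address $\xi_q(z)$, and let $A_r$ be the $q$-cell containing $x_r$, for $r\ne p$. Then
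\[
\varphi_{qp}(x_p)=\varphi_{qp}(C_p)+\sum_{r\ne p}\big(\varphi_{qr}(C_r)-\varphi_{qr}(A_r)\big).
\]
In particular, $E$ is finite. The set $R=\{r\ne p:C_r\ne A_r\}$ is nonempty, as $x_p\notin C_p$. By linear independence, $x_p$ determines $R$ and the cells $A_r$ with $r\in R$. We deduce two properties.
\begin{itemize}
\item[(P1)] If two points of $E$ agree in one coordinate, then they differ by less than $\rho$ in another one.
\item[(P2)] If $z$ has an $x_p$-partner in $E$, then each $\xi_q$-partner $z'\in E$ of $z$ differs from $z$ by less than $\rho$ in some coordinate.
\end{itemize}
Property (P1) holds because $R\ne\emptyset$. As for (P2), $R$ cannot have two elements, since the $x_p$-partner would then be at distance less than $\rho<d$ from $z$. So $C_r=A_r$ for some $r\ne p$. The point $z'$ has the sign of $C_1\times C_2\times C_3$. Hence it has no coordinate in $G_q$, and it lies in that box. Thus, the $r$-th coordinates of $z$ and $z'$ both lie in $C_r$.

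Suppose that every array in a nonempty open set $U_0$ has a balanced measure on $K$. By approximating a strictly increasing array, and using compactness, we find a staircase $\Phi^1\in U_0$ of mesh $\rho_1<d$ with the following property: two points that differ by less than $\rho_1$ in two coordinates, and have the same value of some $\xi^1_q$, are at distance less than $d$.

Apply Lemma \ref{lem:round} to $\Phi^1$ and its set $E_1$, obtaining $\eta_1,O_1,\pi_1,U_1$. Choose a staircase $\Phi^2\in U_0\cap U_1$ of mesh less than $\min\{d,\eta_1\}$, with set $E_2$ and balanced measure $\mu$. For $\Omega=E_2\cap O_1(\eta_1)$ we have $\mu(K\setminus\Omega)\le15\eps$, and Lemma \ref{lem:partners} gives $\Omega'\ne\emptyset$. By (P2), $\Omega$ contains, for some $q$, two $\xi^2_q$-partners that differ by less than $\eta_1$ in some coordinate. Their images under $\pi_1$ are $\xi_q^1$-partners in $E_1$ that agree in that coordinate. By (P1), they differ by less than $\rho_1$ in another one. They are thus at distance less than $d$, although they have opposite signs. This is a contradiction.

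\step{Statement 1 implies statement 2.}
For $n=2$, this follows from (S). For $n\ge3$, write $\xi_q=\xi_q'(x_1,x_2)+\xi_q''(x_3,\dots,x_n)$. If $\mu$ and $\nu$ are signed measures of norm one on $I^2$ and $I^{n-2}$, then $\|\mu\otimes\nu\|=1$ and
\begin{equation}\label{eq:conv}
(\xi_q)_*(\mu\otimes\nu)=\big((\xi_q')_*\mu\big)*\big((\xi_q'')_*\nu\big).
\end{equation}
Moreover, the image of $\mu\otimes\nu$ under each coordinate has norm at most $\max\{|\mu(I^2)|,|\nu(I^{n-2})|\}$. Let $\theta>0$ be arbitrary.

Let $n\ge4$ and $k=2n$. By (S) and (D), we can choose $\mu$ with $\|(\xi'_q)_*\mu\|<\theta$ for $q\le4$, and $\nu$ with $\|(\xi_q'')_*\nu\|<\theta$ for the other $2(n-2)$ indices. Then $|\mu(I^2)|<\theta$ and $|\nu(I^{n-2})|<\theta$. So the images of $\mu\otimes\nu$ under the coordinates and under the $\xi_q$ all have norm less than $\theta$. By (D), AUG fails.

Finally, let $n=3$ and $k=5$. We first choose $\nu$, independently of $\theta$, such that $\nu(I)=0$ and $(\xi_5'')_*\nu$ has a smooth, compactly supported density $\chi$. If $\xi_5''$ is constant, let $\nu$ have masses $\frac12$ and $-\frac12$ at $0$ and $1$, so that $\chi=0$. Otherwise, take a smooth $\chi$ supported in the range of $\xi_5''$, with $\int\chi=0$ and $\int|\chi|=1$, and let $\nu$ be the image of $\chi(\tau)\,d\tau$ under the Borel map $\tau\mapsto\min(\xi_5'')^{-1}(\tau)$.

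Next, take a square $Q\subset I^2$ on which $\xi_5'$ varies by less than $\theta$. By (S) and (D), applied to $Q$, there is $\mu$ of norm one on $Q$ with $\|(\xi_q')_*\mu\|<\theta$ for $q\le4$. In particular, $|\mu(Q)|<\theta$. As before, the images of $\mu\otimes\nu$ under the coordinates and under $\xi_1,\dots,\xi_4$ have norm less than $\theta$. By (\ref{eq:conv}), its image under $\xi_5$ has the density
\[
\mu(Q)\,\chi(\tau-\tau_0)+\int_Q\big(\chi(\tau-\xi_5'(z))-\chi(\tau-\tau_0)\big)\,d\mu(z),
\]
for any $\tau_0\in\xi_5'(Q)$. The $L^1$ norm of this density is at most $\theta(\|\chi\|_1+\|\chi'\|_1)$. By (D), AUG fails.\done

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Arnold, V.I. (1957). On the representability of a function of two variables in the form $\chi[\phi(x)+\psi(y)]$. \textit{Uspekhi Mat. Nauk} 12(2), 119--121.
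\item Banakh, T., Jab\l{}o\'nska, E., Jab\l{}o\'nski, W. (2019). The continuity of additive and convex functions which are upper bounded on non-flat continua in $\mathbb{R}^n$. \textit{Topol. Methods Nonlinear Anal.} 54, 247--256.
\item Buck, R.C. (1982). Nomographic functions are nowhere dense. \textit{Proc. Amer. Math. Soc.} 85, 195--199.
\item Debreu, G. (1960). Topological methods in cardinal utility theory. In \textit{Mathematical Methods in the Social Sciences}, Stanford University Press, 16--26.
\item Doss, R. (1963). On the representation of the continuous functions of two variables by means of addition and continuous functions of one variable. \textit{Colloq. Math.} 10, 249--259.
\item Dzhenzher, S. (2021). A simpler proof of Sternfeld's theorem. arXiv:2110.15565.
\item Fridman, B.L. (1967). An improvement in the smoothness of the functions in A.N. Kolmogorov's theorem on superpositions. \textit{Dokl. Akad. Nauk SSSR} 177, 1019--1022.
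\item Hedberg, T. (1971). The Kolmogorov superposition theorem. Appendix II in H.S. Shapiro, \textit{Topics in Approximation Theory}, Lecture Notes in Mathematics 187, Springer.
\item Kahane, J.-P. (1975). Sur le th\'eor\`eme de superposition de Kolmogorov. \textit{J. Approx. Theory} 13, 229--234.
\item Khavinson, S.Ya. (1997). \textit{Best Approximation by Linear Superpositions (Approximate Nomography)}. American Mathematical Society.
\item Kolmogorov, A.N. (1957). On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition. \textit{Dokl. Akad. Nauk SSSR} 114, 953--956.
\item Krantz, D.H., Luce, R.D., Suppes, P., Tversky, A. (1971). \textit{Foundations of Measurement}, Vol. I. Academic Press.
\item Levin, M. (1990). Dimension and superposition of continuous functions. \textit{Israel J. Math.} 70, 205--218.
\item Limmer, S., Mohammadi, J., Sta\'nczak, S. (2015). A simple algorithm for approximation by nomographic functions. arXiv:1504.05474.
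\item Liu, Z., Wang, Y., Vaidya, S., Ruehle, F., Halverson, J., Solja\v{c}i\'c, M., Hou, T.Y., Tegmark, M. (2024). KAN: Kolmogorov--Arnold networks. arXiv:2404.19756.
\item Lorentz, G.G. (1962). Metric entropy, widths, and superpositions of functions. \textit{Amer. Math. Monthly} 69, 469--485.
\item Morris, S.A. (2021). Hilbert 13: Are there any genuine continuous multivariate real-valued functions? \textit{Bull. Amer. Math. Soc.} 58, 107--118.
\item Sprecher, D.A. (1965). On the structure of continuous functions of several variables. \textit{Trans. Amer. Math. Soc.} 115, 340--355.
\item Sternfeld, Y. (1978). Uniformly separating families of functions. \textit{Israel J. Math.} 29, 61--91.
\item Sternfeld, Y. (1985). Dimension, superposition of functions and separation of points, in compact metric spaces. \textit{Israel J. Math.} 50, 13--53.
\end{list}

\end{document}
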